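\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cA}{\mathcal A}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{Proposition}{Proposition}

\begin{document}

\title[Hyperbolicity of circle extensions with persistent cycles]
{Many non-hyperbolic systems with Lyapunov exponents bounded away from zero for all invariant measures:\\ Circle extensions with persistent cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an open set of skew products on the three-torus in which every map is chain transitive, has saddles of different indices, and is not Axiom~A. When the fibres of any of these maps are rotated, zero Lyapunov exponents occur for a dense set of angles. Nevertheless, for a set of angles of nearly full measure, all Lyapunov exponents of all invariant measures are bounded away from zero. This follows from a general theorem on monotone families of circle diffeomorphisms driven by a hyperbolic system.
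\end{abstract}

\maketitle

\section{Introduction}

\subsection{Hyperbolicity and cycles}
This paper concerns the invariant measures of diffeomorphisms which persistently fail to be uniformly hyperbolic. A compact invariant set $\Gamma$ of a diffeomorphism $F$ is \textbf{uniformly hyperbolic} if it carries a continuous invariant splitting $E^s\oplus E^u$ such that, for some $C,c>0$ and all $n\ge1$,
\[
\|DF^n|_{E^s}\|\le Ce^{-cn}\quad\text{and}\quad\|DF^{-n}|_{E^u}\|\le Ce^{-cn}.
\]
The \emph{index} $\dim E^s$ is then locally constant on $\Gamma$. There are two classical obstructions: a tangency between stable and unstable manifolds, and a cycle joining hyperbolic sets of different indices. We consider the second in a setting where it involves the whole manifold.

Let $\TT=\RR/\ZZ$ and let $g$ be the automorphism of $\TT^2$ with matrix
\[
\begin{pmatrix}5&2\\2&1\end{pmatrix},
\]
whose leading eigenvalue is $\lambda=3+2\sqrt2$. A \emph{skew product} over $g$ is a $C^2$ diffeomorphism $F(x,\xi)=(gx,f_x(\xi))$ of $\TT^2\times\TT$ preserving the orientation of the fibres. It belongs to the family
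\[
F_t(x,\xi)=(gx,f_x(\xi)+t).
\]
The Lyapunov exponents of an ergodic measure $\mu$ are $\pm\log\lambda$ and the \emph{fibre exponent}
\[
\chi(\mu)=\int\log f_x'(\xi)\,d\mu .
\]
We call $F$ \emph{chain transitive} if any two points are joined by $r$-chains (pseudo-orbits with jumps of size at most $r$) for every $r>0$.

\subsection{Cycles and Lyapunov exponents}
Cao, Luzzatto and Rios \cite{CLR} showed that uniform hyperbolicity cannot be read off from the exponents. Their horseshoe contains an orbit of tangency, and yet the exponents of all its invariant measures stay away from $0$. That example sits at a first bifurcation. It is natural to ask whether the same can happen for \emph{most} parameters, deep inside a region of non-hyperbolicity.

For cycles, the known results suggest that it cannot. There are open sets of circle extensions, and of diffeomorphisms of $\TT^3$, in which every map has an ergodic measure with a zero exponent \cite{GIKN,KN}. Such a measure exists on every $C^1$-generic homoclinic class with saddles of different indices \cite{DG}, and for a $C^1$-open and dense set of the diffeomorphisms with a robust cycle \cite{BBD}. D\'iaz and Gorodetski \cite{DG} conjectured that an open and dense set of diffeomorphisms are either uniformly hyperbolic or have such a measure. We prove that, among skew products, this alternative is false for Lebesgue typical parameters.

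\begin{theorem}\label{main}
For every $\e>0$ there is a non-empty $C^2$-open set $\cU$ of skew products over $g$, invariant under $F\mapsto F_t$ and containing real-analytic maps, such that every $F\in\cU$ has the following properties.
\begin{enumerate}
\item $F$ is chain transitive, it has hyperbolic fixed points of index $1$ and of index $2$, and its non-wandering set is not uniformly hyperbolic.
\item For a dense set of $t$, the map $F_t$ has an ergodic measure with a zero exponent.
\item For all $t$ in a subset of $[0,1]$ of Lebesgue measure at least $1-\e$, every Lyapunov exponent of every invariant measure of $F_t$ has modulus at least $\log\lambda$.
\end{enumerate}
\end{theorem}

The set $\cU$ is explicit. For large $\ell$ it contains
\[
(x,\xi)\mapsto\big(gx,\ x_1+h_\ell(\xi)\big),
\]
where $h_\ell$ is the projective action of $\operatorname{diag}(\ell,\ell^{-1})$.

\begin{Corollary}\label{per}
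For the parameters in \textup{(3)}, every multiplier of every periodic point of period $k$ has modulus at least $\lambda^k$ or at most $\lambda^{-k}$. However, the closure of the set of periodic points is not uniformly hyperbolic.
\end{Corollary}

Item (3) is a special case of Theorem~\ref{general} below, which allows any hyperbolic base and any monotone dependence on the parameter. For linear cocycles it gives the following. We write $R_\theta$ for the rotation by $\theta$.

\begin{Corollary}\label{coc}
Let the base be a transitive Anosov diffeomorphism or an expanding map, let $\varphi$ be a H\"older function with values in $\RR/2\pi\ZZ$, and let $\e>0$. If $\ell$ is large, then for all $t$ in a subset of $[0,1]$ of measure at least $1-\e$, the cocycle
\[
R_{\pi t+\varphi(x)}\operatorname{diag}(\ell,\ell^{-1})
\]
has top exponent at least $(1-\e)\log\ell$ with respect to every invariant probability measure of the base.
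\end{Corollary}

The point is that the excluded parameters do not depend on the measure. For \emph{one} measure, the bound in Corollary~\ref{coc} follows from the formula of Herman, Avila and Bochi \cite{Her,AB}. The parameter exclusions of Young \cite{You} and J\"ager \cite{Jag} for quasi-periodically forced systems also deal with a single measure in the base.

Further non-hyperbolic systems with the property found in \cite{CLR} occur on the boundary of uniform hyperbolicity \cite{CLR2,Gog}. The closest earlier result is that of Berger \cite{Ber}, who established the property for strongly regular H\'enon-like attractors, a set of positive measure of Benedicks--Carleson type \cite{BC}. There the map is strongly dissipative and all saddles have the same index. As far as we know, Theorem~\ref{main} is the first result of this kind in the presence of persistent cycles.

It matters that our fibre maps expand and contract more strongly than the base. For fibre-bunched $SL(2,\RR)$ cocycles over transitive subshifts of finite type, exponents bounded away from zero force uniform hyperbolicity \cite{Vel}; see \cite{KP} for locally constant cocycles. It also matters that the orbits of the base do not move with the parameter. Our proof does not apply to perturbations which destroy the skew product structure. It leaves open the corresponding question for area-preserving surface maps such as the standard map.

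\subsection{Overview of the paper}
Section~\ref{maps} defines the class of maps and states the general theorem. In Section~\ref{cycle} we find, for every $F\in\cU$, an orbit which contracts the fibre in the past and expands it in the future. This orbit plays the role of the tangency in \cite{CLR} and yields items (1) and (2).

The rest of the paper bounds the amount of cancellation which such transitions can cause along an arbitrary orbit. We call a fall of the logarithmic derivative by $\g$, followed by a rise by $\g$, a \emph{valley} of depth $\g$. Over a given word of the base, a valley confines the parameter to a set of size roughly $e^{-\g}$. No parameter in our examples avoids deep valleys, so we limit their frequency instead. In Section~\ref{words} we show that, for most parameters, valleys at \emph{all} depths together must be paid for out of the finite entropy of the base. Section~\ref{valleys} supplies the estimates on the parameter which this requires.

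A direct use of that bound gives a loss in the exponent comparable to the exponent itself. The reason is that a valley is determined by a word much longer than the valley, and this word may hide many other valleys. In Section~\ref{lyapunov} we overcome this by using the same hidden stretch only once for a whole band of depths.

Several ingredients are borrowed. Selecting parameters through nested intervals is the scheme of \cite{BC,PY}. Exclusions valid for many words at once appear in \cite{FK,AR}, for products of a hyperbolic matrix and few rotations. Counting resonant parameters by total winding is a form of Wegner's estimate \cite{Weg}, used for monotone cocycles in \cite{GK}. Lemma~\ref{connection} adapts Newhouse's gap argument \cite{New}, and the quantity $V_n$ of Section~\ref{lyapunov} is the truncated variation of \cite{Loc}.

\section{Circle extensions with a strong source and sink}\label{maps}

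Let $Y$ be a compact metric space and $g:Y\to Y$ a continuous map. We say that $g$ is \emph{coded} if there are a finite alphabet $\cA$, a closed set $X\subset\cA^\ZZ$ invariant under the shift $T$, and a surjection $\Pi:X\to Y$ such that $\Pi\circ T=g\circ\Pi$ and
\[
d(\Pi x,\Pi y)\le Ce^{-cm}\quad\text{whenever $x$ and $y$ agree on }[-m,m].
\]
Markov partitions provide such codings for transitive Anosov diffeomorphisms, basic sets and expanding maps; see \cite{Bow,Rue}.

For $\xi\in\TT$ let $|\xi|$ be the distance to $0$. We consider orientation preserving $C^2$ circle diffeomorphisms $f_{t,x}$, for $t\in[0,1]$ and $x\in Y$, and the maps
\[
F_t(x,\xi)=(gx,f_{t,x}(\xi)).
\]
The following assumptions involve constants $H,D\ge1$, $\beta>0$, $\delta>0$ and $L>1$.
\begin{enumerate}
\item[(F1)] For lifts depending continuously on $t$, and for $t<t'$,
\[
t'-t\le f_{t',x}(\xi)-f_{t,x}(\xi)\le H(t'-t).
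\]
\item[(F2)] $|f_{t,x}(\xi)-f_{t,y}(\xi)|\le H\,d(x,y)^\beta$ in $\TT$.
\item[(F3)] Each $f=f_{t,x}$ satisfies $L^{-D}<f'<L^D$ and $|f''|<L^D$.
\item[(F4)] Each $f=f_{t,x}$ satisfies
\[
f'(\xi)<1/L\ \text{ if }|\xi|\ge\delta,\qquad f'(\xi)>L\ \text{ if }|f(\xi)-f(\tfrac12)|\ge\delta .
\]
\end{enumerate}
Thus $f$ squeezes everything outside a small source around $0$ into a small sink around $f(\frac12)$. We make no assumption on the position of the sink. In particular it may fall on the source.

\begin{theorem}\label{general}
Given a coded map $g$ and constants $H,D,\beta,\e$, there are $\delta_0,L_0>0$ with the following property. If a family satisfies \textup{(F1)--(F4)} with $\delta\le\delta_0$ and $L\ge L_0$, then for all $t$ in a subset of $[0,1]$ of measure at least $1-\e$, every ergodic invariant measure $\mu$ of $F_t$ satisfies
\[
|\chi(\mu)|\ge(1-\e)\log L .
\]
\end{theorem}

For an example, identify $\xi\in\TT$ with the line through $(-\sin\pi\xi,\cos\pi\xi)$. Then $R_{\pi t}$ acts as $\xi\mapsto\xi+t$, and the action $h_\ell$ of $\operatorname{diag}(\ell,\ell^{-1})$ has derivative
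\[
h_\ell'(\xi)=\big(\ell^2\sin^2\pi\xi+\ell^{-2}\cos^2\pi\xi\big)^{-1}.
\]
The map $h_\ell$ fixes $0$ and $\frac12$, it is conjugate to its inverse by $\xi\mapsto\xi+\frac12$, and $|h_\ell''|\le\pi\ell^6$. Hence, for fixed $\delta$ and large $\ell$, it satisfies (F3) and (F4) with
\begin{equation}\label{example}
L=\delta^2\ell^2,\qquad D=4.
\end{equation}

Now let $g$ be the automorphism of the introduction. We define $\cU(\delta,L)$ as the set of skew products with
\[
f_x(\xi)=x_1+h_x(\xi),\qquad\|\partial_xh_x(\xi)\|<\tfrac1{100},
\]
such that every $h_x$ satisfies (F3) and (F4) with $D=4$. This set is $C^2$-open among skew products and invariant under $F\mapsto F_t$. For each of its members the family $F_t$ satisfies (F1) and (F2) with $H=2$ and $\beta=1$.

\section{The cycle}\label{cycle}

In this section $F\in\cU(\delta,L)$, where $\delta$ and $1/L$ are smaller than a suitable absolute constant. Call $x\in\TT^2$ \emph{free} if $|x_1+h_0(\frac12)|\ge\frac1{40}$. For such a point $|f_x(\frac12)|>\frac1{60}$. Let
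\[
B=[\delta,1-\delta],\qquad I=[-\tfrac1{100},\tfrac1{100}].
\]
By (F4), for every free $x$,
\begin{equation}\label{free}
\begin{aligned}
&f_x\text{ maps }B\text{ into }[\tfrac1{100},\tfrac{99}{100}]\subset B\text{ with derivative at most }1/L,\\
&f_x^{-1}\text{ maps }I\text{ into }(-\delta,\delta)\subset I\text{ with derivative at most }1/L.
\end{aligned}
\end{equation}

\begin{lemma}\label{connection}
There is an orbit $(x^n,\xi_n)_{n\in\ZZ}$ of $F$ such that $x^n$ is free for all $n\ne0$, $\xi_n\in B$ for $n\le0$, and $|\xi_n|<\delta$ for $n\ge1$.
\end{lemma}

\begin{proof}
Write $x=ue^u+se^s$, where $e^u=(1,\sqrt2-1)$ and $e^s=(1,-\sqrt2-1)$ are eigenvectors of $g$. The first coordinate of $x^n=g^nx$ is $\lambda^nu+\lambda^{-n}s$. Let $\mathcal G$ be the set of $(u,s)\in\RR^2$ for which $x^n$ is free for all $n\neq0$. By \eqref{free}, over each such $x$ there is a unique backward fibre orbit $(a_n)_{n\le0}$ in $B$ and a unique forward fibre orbit $(b_n)_{n\ge1}$ in $I$. We need $f_x(a_0)=b_1$. Fixing a lift of $h$, it suffices to solve
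\[
u+s+e(u,s)=0,\qquad\text{where }e=h_x(a_0)-b_1 .
\]

We first show that $e$ is $\frac1{10}$-Lipschitz on $\mathcal G$ for the distance $\Delta=|u-u'|+|s-s'|$. Put $d_n=d(x^n,x'^n)\le3\lambda^{|n|}\Delta$. Fibre maps over points at distance $d$ differ by at most $2d$. On $[\frac1{100},\frac{99}{100}]$ the real distance is at most $50$ times the distance in $\TT$. So for $n\le-1$,
\[
|a_{n+1}-a'_{n+1}|\le50\big(|a_n-a_n'|/L+2d_n\big),
\]
which gives $|a_0-a_0'|=O(\Delta)$. For $n\ge1$ we have
\[
|b_n-b_n'|\le|b_{n+1}-b'_{n+1}|/L+(2/L+2000\delta)\,d_n .
\]
Indeed, if $d_n\le\frac1{1000}$ then $f_{x^n}(b_n')\in I$ and \eqref{free} applies; otherwise we use $|b_n-b_n'|\le2\delta$. Hence $|b_1-b_1'|=O(\delta+1/L)\Delta$. Since $h_x'<1/L$ on $B$, the Lipschitz constant of $e$ is at most $\frac3{100}+O(\delta+1/L)\le\frac1{10}$.

Extend $e$ to $\RR^2$ with the same Lipschitz constant. The solutions of $u+s+e=0$ form a graph $s=\psi(u)$ over $\RR$, with difference quotients in $[-\frac{11}9,-\frac9{11}]$. For $n\ne0$, the function $\lambda^nu+\lambda^{-n}\psi(u)$ is therefore monotone, with difference quotients of modulus between $\frac34\lambda^{|n|}$ and $\frac54\lambda^{|n|}$.

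Take a closed $u$-interval of length $\frac12\lambda^{-k}$, with $k\ge1$. For each of $n=k$ and $n=-k$, the values of $u$ for which $x^n$ is not free form a relatively open subinterval, possibly empty, of length at most $\frac1{15}\lambda^{-k}$. What remains contains a closed interval of length $\frac{11}{90}\lambda^{-k}\ge\frac12\lambda^{-k-1}$. Iterating, we find $u$ with $(u,\psi(u))\in\mathcal G$.
\end{proof}

We fix this orbit and write $z=(x^0,\xi_0)$.

\begin{lemma}\label{chain}
The map $F$ is chain transitive and has hyperbolic fixed points of index $1$ and $2$.
\end{lemma}

\begin{proof}
One of the fixed points $(0,0)$ and $(\frac12,0)$ of $g$ is free. By \eqref{free}, its fibre contains an attracting and a repelling fixed point.

Fix $r>0$ and take $n$ with $L^{-n}<r$. As $g$ is transitive, any point of $\TT^3$ is joined by an $r$-chain to some point $(x^{-2n},\zeta)$. The values of $\zeta$ whose fibre orbit avoids $B$ from time $-2n$ to time $-n$ lie in an interval of length at most $L^{-n}$. Enlarging the last jump by $r$, we may avoid this interval. The orbit then enters $B$ by time $-n$, stays there, and is within $L^{-n}$ of $z$ at time $0$. So every point is joined to $z$ by a $2r$-chain.

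The same argument for $F^{-1}$ along $(x^n)_{n\ge1}$, with the roles of $B$ and $I$ exchanged, joins $F(z)$ to every point.
\end{proof}

We shall use the fact that a circle diffeomorphism $f$ with irrational rotation number has zero exponent. Indeed, $\frac1n\log(f^n)'$ converges uniformly by unique ergodicity, while $\int(f^n)'=1$.

\begin{lemma}\label{nonhyp}
If no ergodic measure of $F$ has a zero exponent, then the closure of the set of periodic points is not uniformly hyperbolic. In particular the non-wandering set of $F$ is never uniformly hyperbolic.
\end{lemma}

\begin{proof}
Over a periodic point of $g$, the return map to the fibre has periodic orbits, all hyperbolic, and so it has an attracting one. Hence the closure $\Gamma$ of the set of periodic points of index $2$ meets every fibre. Take $(x^0,\zeta)\in\Gamma$.

If the backward fibre orbit of this point visits $B$ at arbitrarily early times, then it equals $z$ by \eqref{free}. Otherwise it eventually stays in $I$. So either its $\omega$-limit set or its $\alpha$-limit set lies in $\{x\text{ free}\}\times I$. On that invariant set $f_x'\ge L$, and therefore $\Gamma$ supports an ergodic measure with two positive exponents. If $\Gamma$ were uniformly hyperbolic, it would have index $2$ at every point, a contradiction.
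\end{proof}

\begin{lemma}\label{dense}
There are arbitrarily small $t$ for which $F_t$ has an ergodic measure with a zero exponent.
\end{lemma}

\begin{proof}
Fix a small $r>0$. Start at $z$ and jump to $(x^1,\xi_1+r)$ or to $(x^1,\xi_1-r)$. By \eqref{free}, both fibre orbits eventually enter $B$ and stay there. Their lifts lie on opposite sides of the lift of $(\xi_n)$, hence in consecutive copies of $B$, so their difference tends to $1$. Merge them by a jump and return to $z$ along a common $r$-chain. We obtain two periodic $r$-chains over the same chain of $g$, whose lifted fibre displacements are integers $k$ and $k+1$.

The chain of $g$ is $Cr$-shadowed by a periodic orbit, where $C$ depends only on $g$. Put $t_0=(1+2C)r$. By monotonicity, the lifted return map over this orbit has rotation number at least $k+1$ for $F_{t_0}$ and at most $k$ for $F_{-t_0}$. For some $t$ in between, the rotation number is irrational.
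\end{proof}

\section{Resonant words}\label{words}

This section is purely combinatorial. For $j\ge0$ let
\[
\eta_j=2^{-4^j},\qquad\g_j=\log(1/\eta_j).
\]
The \emph{cells of level $j$} are the intervals $[c\eta_j,(c+1)\eta_j)\subset[0,1)$ with $c\in\ZZ$. Each cell of level $j$ lies in one of level $j-1$, and $\eta_{j-1}=\eta_j^{1/4}$.

Fix $J\ge1$. Suppose that for each cell of level $j\ge J$ some non-empty words over $\cA$ are declared \emph{resonant}, in such a way that
\begin{equation}\label{wegner}
\text{each word $w$ is resonant for at most $|w|^5\eta_j^{-1/4}$ cells of level $j$.}
\end{equation}
Given $t\in[0,1)$, we call a word \emph{$j$-resonant} if it is resonant for the cell of level $j$ containing $t$. Let $N_j(w)$ be the largest number of pairwise disjoint occurrences of $j$-resonant words in $w$. Put
\[
K=8\big(1+\log(2|\cA|)\big).
\]

\begin{Proposition}\label{budget}
Outside a set of $t$ of measure at most $240\sum_{j\ge J}2^{7j}\eta_j^{1/4}$, we have, for every word $w$ and every $j\ge J$,
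\[
\sum_{i=J}^j\g_iN_i(w)\le K|w|+8(j+1).
\]
\end{Proposition}

For the proof we attach a score to each word. Let $Z_{J-1}=0$. For $j\ge J$, let $Z_j(w)$ be the maximum of
\[
k\g_j+\sum_{i=0}^kZ_{j-1}(u_i)+\sum_{i=1}^kZ_{j-1}(v_i)
\]
over all factorizations
\begin{equation}\label{factor}
w=u_0v_1u_1\cdots v_ku_k,\qquad k\ge0,
\end{equation}
in which the $v_i$ are $j$-resonant and the $u_i$ are arbitrary, possibly empty. The function $Z_j$ depends on $t$ only through its cell of level $j$.

\begin{lemma}\label{score}
We have $Z_j(w)\ge\frac12\sum_{i=J}^j\g_iN_i(w)$.
\end{lemma}

\begin{proof}
We use induction on $j$. Take a factorization \eqref{factor} with $k=N_j(w)$. It has at most $2k$ cuts, and each cut destroys at most one member of a disjoint family of $i$-resonant occurrences. So for $i<j$ the sum of $N_i$ over the factors is at least $N_i(w)-2k$. Therefore
\[
Z_j(w)\ge k\g_j+\frac12\sum_{i=J}^{j-1}\g_i\big(N_i(w)-2k\big).
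\]
Since $\sum_{i<j}\g_i\le\g_j/3$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{budget}]
For $j\ge J-1$ define
\[
W_j(w)=(2|\cA|)^{-|w|}\exp\Big(\tfrac14Z_j(w)-|w|\sum_{i=J}^j2^{-i}\Big),\qquad G_j=\sum_wW_j(w).
\]
The sum includes the empty word, so $G_{J-1}=2$. For $j\ge J$ let
\[
Q_j=\eta_j^{-1/4}\sum_{v\ j\text{-resonant}}W_{j-1}(v)\,e^{-2^{-j}|v|}.
\]
Choosing a maximizing factorization \eqref{factor} for each word, we get
\[
G_j\le\sum_{k\ge0}G_{j-1}^{k+1}Q_j^k .
\]
Consequently
\begin{equation}\label{step}
G_{j-1}\le2^j\ \text{ and }\ Q_j\le2^{-j-1}\quad\text{imply}\quad G_j\le2^{j+1}.
\end{equation}

Fix a cell of level $j-1$ on which $G_{j-1}\le2^j$. The weights $W_{j-1}$ are constant on it. By \eqref{wegner} and the inequality $n^5e^{-2^{-j}n}\le120\cdot2^{5j}$, the sum of $Q_j$ over its subcells of level $j$ is at most $120\cdot2^{6j}\eta_j^{-1/2}$. So $Q_j>2^{-j-1}$ on at most $240\cdot2^{7j}\eta_j^{-1/2}$ of these subcells, and we exclude them. There are $\eta_j^{-1/4}$ cells of level $j-1$, so the measure excluded at level $j$ is at most $240\cdot2^{7j}\eta_j^{1/4}$.

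If $t$ is never excluded, then \eqref{step} gives $W_j(w)\le G_j\le2^{j+1}$ for all $j$ and $w$. Taking logarithms and applying Lemma~\ref{score} completes the proof.
\end{proof}

\section{Critical times and valleys}\label{valleys}

We turn to the setting of Theorem~\ref{general}. Every ergodic measure of $F_t$ lifts, through $\Pi\times\mathrm{id}$, to an ergodic measure with the same fibre exponent. So we may assume that the base is $T:X\to X$. After enlarging $H$ to a suitable integer, (F2) becomes
\[
|f_{t,x}(\xi)-f_{t,y}(\xi)|\le He^{-\alpha m}\quad\text{if $x$ and $y$ agree on }[-m,m].
\]
Here $H$ and $\alpha>0$ depend only on the data of the theorem. Put
\[
\Lambda=D\log L,\qquad m_j=\big\lceil(\g_j+\log H)/\alpha\big\rceil .
\]
Thus the letters in $[-m_j,m_j]$ determine the fibre map up to $\eta_j$.

Choose $J$, depending only on $H,\alpha,\e$, such that
\begin{equation}\label{J}
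240\sum_{j\ge J}2^{7j}\eta_j^{1/4}\le\e,\qquad\eta_J^{-1/4}\ge7(H+2),\qquad 2m_j+1\le\frac{3\g_j}\alpha\ \text{ for }j\ge J.
\end{equation}
Let $P\ge1$ be an integer to be fixed later, and assume that
\begin{equation}\label{large}
\delta\le\eta_{J+P},\qquad e^\Lambda\ge160(H+2),\qquad28\Lambda>\g_{J+P}.
\end{equation}
Let $J_1$ be the least integer with $\g_{J_1}\ge28\Lambda$. Then $J_1>J+P$ and $\g_{J_1}<112\Lambda$. We call the levels $J\le j<J+P$ \emph{low} and the levels $j\ge J_1$ \emph{high}. At the levels in between, no word will be resonant.

At low levels we record the moments at which the sink is close to the source. A point $x$ is \emph{critical} for $t$ if $|f_{t,x}(\frac12)|\le2\delta$. A word $w$ of length $2m_j+1$ is \emph{resonant for a cell of low level $j$} if, for some $t$ in the cell, some critical point $x$ has $x_{[-m_j,m_j]}=w$.

\begin{lemma}\label{low}
Condition \eqref{wegner} holds at low levels.
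\end{lemma}

\begin{proof}
Fix $y\in X$ with $y_{[-m_j,m_j]}=w$. Every cell for which $w$ is resonant contains a parameter $t$ with $|f_{t,y}(\frac12)|\le3\eta_j$. By (F1), these parameters form at most $H+2$ intervals of length at most $6\eta_j$. They meet at most $7(H+2)\le\eta_j^{-1/4}$ cells.
\end{proof}

At high levels we look at the derivative. Along an orbit $(T^kx,\xi_k)$ of $F_t$ write
\[
q_k=\log f_{t,T^kx}'(\xi_k),\qquad S_n=q_0+\dots+q_{n-1},
\]
so that $|q_k|\le\Lambda$. A \emph{$\g$-valley} is a triple of times $a<\tau<b$ with
\[
S_a-S_\tau\ge\g\quad\text{and}\quad S_b-S_\tau\ge\g .
\]
A word $w$ of length $n$ is \emph{resonant for a cell of high level $j$} if, for some $t$ in the cell, some orbit of $F_t$ with $x_{[0,n)}=w$ has a $\g_j$-valley with $m_j\le a$ and $b\le n-m_j$.

\begin{lemma}\label{high}
Condition \eqref{wegner} holds at high levels.
\end{lemma}

\begin{proof}
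Write $\eta=\eta_j$ and $\g=\g_j$. Extend the family to $t\in[-1,2]$ by composing $f_{0,x}$ and $f_{1,x}$ with rotations at unit speed, so that (F1) and (F2) still hold. Fix $y\in X$ with $y_{[0,n)}=w$, and put
\[
\kappa=\frac{e^{-3\Lambda}}{4n}.
\]
For $0\le a<b\le n$ and $\zeta\in\RR$, consider the lifted composition
\[
\Phi_{a,b,\zeta}(t)=f_{t,T^{b-1}y}\circ\dots\circ f_{t,T^ay}(\zeta).
\]
This is an increasing function of $t$. Its increments do not depend on the choice of lifts, and depend on $\zeta$ only modulo $1$. By (F1) and induction on $b-a$, its total increment over $[-1,2]$ is at most $(H+2)n$.

Suppose that $w$ is resonant for the cell $[c\eta,(c+1)\eta)$. Put $t^-=(c-2)\eta$ and $t^+=(c+3)\eta$. We claim that
\begin{equation}\label{jump}
\Phi_{a,b,\zeta}(t^+)-\Phi_{a,b,\zeta}(t^-)\ge\kappa\quad\text{for some $a$, $b$ and some }\zeta\in\lceil1/\kappa\rceil^{-1}\ZZ .
\end{equation}

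Let $t$, $(T^kx,\xi_k)$ and $a<\tau<b$ be as in the definition of resonance. Moving $a$ and $b$ towards $\tau$, we may assume that $S_k-S_\tau<\g$ for $a<k<b$. Work with lifts, and let $E_\tau$ be the closed interval of radius $\kappa\eta$ centred at $\xi_\tau$. For $a\le k\le b$, let $E_k$ be its image or preimage at time $k$.

The derivative of the map $E_\tau\to E_k$ is within a factor $2$ of $e^{S_k-S_\tau}$. To see this, argue by induction on $|k-\tau|$. By the inductive hypothesis, each interval $E_i$ met before $E_k$ lies within $2\kappa\eta e^\g=2\kappa$ of $\xi_i$. By (F3), the functions $\log f'$ and $\log(f^{-1})'$ are $e^{3\Lambda}$-Lipschitz. So the total logarithmic distortion is at most $2\kappa ne^{3\Lambda}=\frac12<\log2$.

It follows that $E_a$ and $E_b$ have length at least $\kappa$, while $E_\tau$ has length at most $\eta$. Choose $\zeta\in E_a\cap\lceil1/\kappa\rceil^{-1}\ZZ$. For $a\le k<b$, the points $T^kx$ and $T^ky$ agree on $[-m_j,m_j]$. Hence, for suitable lifts,
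\[
f_{t^-,T^ky}+\eta\le f_{t,T^kx}\le f_{t^+,T^ky}-\eta .
\]
The orbit of $\zeta$ for $(t,x)$ lies in $E_\tau$ at time $\tau$. Its orbit for $(t^+,y)$ is at least $\eta$ higher at that time, so it is not below $\max E_\tau$. By monotonicity it is not below $\max E_b$ at time $b$. In the same way, the orbit for $(t^-,y)$ is not above $\min E_b$ at time $b$. This proves \eqref{jump}.

The intervals $(t^-,t^+)$ associated with the different cells lie in $[-1,2]$ and cover each point at most five times. So a given triple $(a,b,\zeta\bmod1)$ satisfies \eqref{jump} for at most $5(H+2)n/\kappa$ cells. There are at most $2n^2/\kappa$ triples. The number of cells for which $w$ is resonant is therefore at most
\[
160(H+2)\,n^5e^{6\Lambda}\le n^5e^{7\Lambda}\le n^5\eta_j^{-1/4}.\qedhere
\]
\end{proof}

\section{Lyapunov exponents}\label{lyapunov}

By \eqref{J} and Lemmas \ref{low} and \ref{high}, the conclusion of Proposition~\ref{budget} holds on a set of parameters of measure at least $1-\e$. Fix $t$ in this set, and let $\mu$ be any ergodic invariant measure of $F_t$.

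The numbers $N_j$ are superadditive under concatenation, so the frequencies
\[
\omega_j=\lim_{n\to\infty}\frac1n\int N_j(x_{[0,n)})\,d\mu
\]
exist. Proposition~\ref{budget} gives
\begin{equation}\label{sum}
\sum_{j\ge J}\g_j\omega_j\le K .
\end{equation}

Choose $\sigma\in\{1,-1\}$ with $\sigma\chi(\mu)\le0$. We measure the movement of $S_n$ against its drift. For $\g\ge0$ let
\[
V_n(\g)=\max\sum_i\big(\sigma(S_{b_i}-S_{a_i})-\g\big),
\]
where the maximum is over all families, possibly empty, of disjoint integer intervals $[a_i,b_i)\subset[0,n)$. This is again superadditive, and we put
\[
V(\g)=\lim_{n\to\infty}\frac1n\int V_n(\g)\,d\mu .
\]
Since $V(0)=\int(\sigma q_0)^+d\mu$, we have
\begin{equation}\label{identity}
|\chi(\mu)|=\int|q_0|\,d\mu-2V(0).
\end{equation}
It remains to show that $V(0)$ is small compared with $\log L$. We do this by following $V(\g)$ from $\g=\infty$ down to $\g=0$.

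\begin{lemma}\label{infinity}
We have $V(\g)\to0$ as $\g\to\infty$.
\end{lemma}

\begin{proof}
Cut time into blocks of length $N$. Every interval consists of complete blocks and at most $2N$ further steps. So for $\g\ge2N\Lambda$ we have $V(\g)\le\frac1N\int(\sigma S_N)^+d\mu$. By the ergodic theorem, the right hand side tends to $(\sigma\chi(\mu))^+=0$ as $N\to\infty$.
\end{proof}

\begin{lemma}\label{band}
For every high level $j$ and every integer $p\ge1$,
\[
V(\g_j)\le V(\g_{j+p})+\Big(\frac{3\Lambda}\alpha+4^{p+1}\Big)\g_j\omega_j .
\]
\end{lemma}

\begin{proof}
Fix an orbit and an integer $n$, and write $m=m_j$. We divide $[0,n)$ into blocks as follows. Put $c_0=0$. Given $c_i$, let $b$ be the least time for which there is a $\g_j$-valley $a<\tau<b$ with $a\ge c_i+m$. If $b$ exists and $b+m\le n$, put $c_{i+1}=b+m$. Otherwise stop.

Suppose that the process stops at $c_k$. The words $x_{[c_i,c_{i+1})}$ are $j$-resonant, so $k\le N_j(x_{[0,n)})$. Including $[c_k,n)$, there are $k+1$ blocks. Each consists of a left \emph{margin} of length at most $m$, a possibly empty \emph{core} containing no $\g_j$-valley, and a right margin of length at most $m+1$. For a complete block the core is $[c_i+m,b-1)$, and for the last block it is $[c_k+m,n-m)$.

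Take a family realizing $V_n(\g_j)$ with as few intervals as possible. Every member satisfies $\sigma(S_{b_i}-S_{a_i})>\g_j$, since otherwise it could be removed. Consecutive members satisfy $\sigma(S_{b_i}-S_{a_{i+1}})>\g_j$, since otherwise they could be merged. Hence there is a $\g_j$-valley within $[a_i,b_{i+1}]$, with bottom $a_{i+1}$ if $\sigma=1$ and $b_i$ if $\sigma=-1$. Each core therefore contains at most one member of the family.

The members contained in margins contribute at most $\Lambda(2m+1)(k+1)$ in total. Any other member lies in a core or crosses a boundary of a margin, so there are at most $4(k+1)$ of them. They form an admissible family for $V_n(\g_{j+p})$. Thus
\[
V_n(\g_j)\le V_n(\g_{j+p})+(k+1)\big(\Lambda(2m+1)+4\g_{j+p}\big).
\]
Now integrate, divide by $n$, and use \eqref{J} together with $\g_{j+p}=4^p\g_j$.
\end{proof}

Notice that the coefficient $3\Lambda/\alpha$ does not depend on $p$. This will allow us to use only one level in every $p$.

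\begin{lemma}\label{shallow}
Let $\rho=3K/(\alpha P)$. For every $\g\ge0$,
\[
V(0)\le V(\g)+\g\rho\qquad\text{and}\qquad\int|q_0|\,d\mu\ge(1-\rho)\log L .
\]
\end{lemma}

\begin{proof}
Call a time $i$ critical if $T^ix$ is critical, and let $k$ be the number of critical times in $[0,n)$. For a low level $j$, each critical time is the centre of a $j$-resonant word of length $2m_j+1$. Selecting disjoint ones from left to right gives
\[
k\le(2m_j+1)N_j(x_{[0,n)})+2m_j .
\]
By \eqref{sum}, one of the $P$ low levels has $\g_j\omega_j\le K/P$. With \eqref{J}, this shows that the mean frequency of critical times is at most $\rho$.

Suppose that $i$ is not critical and $q_i<\log L$. By (F4), the point $\xi_{i+1}$ is within $\delta$ of $f_{t,T^ix}(\frac12)$. So $|\xi_{i+1}|>\delta$, and hence $q_{i+1}<-\log L$.

Cut $[0,n)$ after each critical time, into at most $k+1$ segments. In each segment the sequence $q_i$ consists of a run of terms $\ge\log L$, then at most one further term, then a run of terms $<-\log L$. In particular $|q_i|<\log L$ for at most $k+1$ times. Moreover, the times with $\sigma q_i>0$ form at most $k+1$ intervals, so that $V_n(0)\le V_n(\g)+(k+1)\g$. Both assertions follow by integration.
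\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
Let $p\ge1$. By \eqref{sum}, there is $j_0\in[J_1,J_1+p)$ such that
\[
\sum_{k\ge0}\g_{j_0+kp}\,\omega_{j_0+kp}\le\frac Kp .
\]
Summing Lemma~\ref{band} over these levels and using Lemma~\ref{infinity}, we obtain
\[
V(\g_{j_0})\le\Big(\frac{3\Lambda}\alpha+4^{p+1}\Big)\frac Kp .
\]
Also $\g_{j_0}\le4^{p-1}\g_{J_1}\le28\cdot4^p\Lambda$. Apply Lemma~\ref{shallow} with $\g=\g_{j_0}$ and substitute in \eqref{identity}. Since $\Lambda=D\log L$, we find
\[
\frac{|\chi(\mu)|}{\log L}\ \ge\ 1-\frac{6DK}{\alpha p}-\big(1+56\cdot4^pD\big)\frac{3K}{\alpha P}-\frac{8\cdot4^pK}{p\log L}.
\]
Choose $p$, then $P$, then $L_0$, so that each of the three subtracted terms is at most $\e/3$ for $L\ge L_0$. Put $\delta_0=\eta_{J+P}$ and enlarge $L_0$ so that \eqref{large} holds. These choices depend only on $|\cA|,H,\alpha,D$ and $\e$. The set of parameters was chosen before $\mu$, so the theorem is proved.
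\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} and Corollary~\ref{per}]
We may assume $\e<\frac12$. Take $\delta$ small enough for Section~\ref{cycle} and for Theorem~\ref{general} with $H=2$, $\beta=1$ and $D=4$. Then take $\ell$ large, let $L=\delta^2\ell^2\ge\lambda^2$, and put $\cU=\cU(\delta,L)$. By \eqref{example}, this set contains the real-analytic map with $h_x=h_\ell$.

Item (1) follows from Lemmas \ref{chain} and \ref{nonhyp}. Item (2) follows by applying Lemma~\ref{dense} to each $F_t$. Theorem~\ref{general} gives (3) for ergodic measures, and ergodic decomposition gives it for all invariant measures. The corollary follows from (3), applied to periodic orbits, together with Lemma~\ref{nonhyp}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coc}]
The projective action of the cocycle is $\xi\mapsto t+\varphi(x)/\pi+h_\ell(\xi)$. It satisfies (F1) and (F2) with constants independent of $\ell$. Apply Theorem~\ref{general} with $\e/2$ in place of $\e$, with $\delta=\delta_0$, and with $L$ as in \eqref{example}.

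The projective derivative of a matrix $A\in SL(2,\RR)$ lies between $\|A\|^{-2}$ and $\|A\|^2$. So if $\nu$ is ergodic in the base and $\mu$ is an ergodic lift of $\nu$, the top exponent of $\nu$ is at least
\[
\tfrac12|\chi(\mu)|\ge(1-\e/2)\log(\delta_0\ell).
\]
This exceeds $(1-\e)\log\ell$ for large $\ell$. The general case follows by ergodic decomposition.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} A. Avila and J. Bochi, \emph{A formula with some applications to the theory of Lyapunov exponents}, Israel J. Math. \textbf{131} (2002).

\bibitem{AR} A. Avila and T. Roblin, \emph{Uniform exponential growth for some $SL(2,\RR)$ matrix products}, J. Mod. Dyn. \textbf{3} (2009).

\bibitem{BC} M. Benedicks and L. Carleson, \emph{The dynamics of the H\'enon map}, Ann. of Math. \textbf{133} (1991).

\bibitem{Ber} P. Berger, \emph{Properties of the maximal entropy measure and geometry of H\'enon attractors}, arXiv:1202.2822.

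\bibitem{BBD} J. Bochi, C. Bonatti and L. J. D\'iaz, \emph{Robust criterion for the existence of nonhyperbolic ergodic measures}, Comm. Math. Phys. \textbf{344} (2016).

\bibitem{Bow} R. Bowen, \emph{Equilibrium states and the ergodic theory of Anosov diffeomorphisms}, Lecture Notes in Math. \textbf{470}, Springer, 1975.

\bibitem{CLR} Y. Cao, S. Luzzatto and I. Rios, \emph{Some non-hyperbolic systems with strictly non-zero Lyapunov exponents for all invariant measures: horseshoes with internal tangencies}, Discrete Contin. Dyn. Syst. \textbf{15} (2006).

\bibitem{CLR2} Y. Cao, S. Luzzatto and I. Rios, \emph{The boundary of hyperbolicity for H\'enon-like families}, Ergodic Theory Dynam. Systems \textbf{28} (2008).

\bibitem{DG} L. J. D\'iaz and A. Gorodetski, \emph{Non-hyperbolic ergodic measures for non-hyperbolic homoclinic classes}, Ergodic Theory Dynam. Systems \textbf{29} (2009).

\bibitem{FK} B. Fayad and R. Krikorian, \emph{Exponential growth of product of matrices in $SL(2,\RR)$}, Nonlinearity \textbf{21} (2008).

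\bibitem{Gog} A. Gogolev, \emph{Diffeomorphisms H\"older conjugate to Anosov diffeomorphisms}, Ergodic Theory Dynam. Systems \textbf{30} (2010).

\bibitem{GIKN} A. Gorodetski, Yu. Ilyashenko, V. Kleptsyn and M. Nalsky, \emph{Nonremovable zero Lyapunov exponents}, Funct. Anal. Appl. \textbf{39} (2005).

\bibitem{GK} A. Gorodetski and V. Kleptsyn, \emph{Parametric Furstenberg theorem on random products of $SL(2,\RR)$ matrices}, Adv. Math. \textbf{378} (2021).

\bibitem{Her} M. Herman, \emph{Une m\'ethode pour minorer les exposants de Lyapounov et quelques exemples montrant le caract\`ere local d'un th\'eor\`eme d'Arnold et de Moser sur le tore de dimension $2$}, Comment. Math. Helv. \textbf{58} (1983).

\bibitem{Jag} T. J\"ager, \emph{Strange non-chaotic attractors in quasiperiodically forced circle maps}, Comm. Math. Phys. \textbf{289} (2009).

\bibitem{KP} F. Kassel and R. Potrie, \emph{Eigenvalue gaps for hyperbolic groups and semigroups}, J. Mod. Dyn. \textbf{18} (2022).

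\bibitem{KN} V. Kleptsyn and M. Nalsky, \emph{Persistence of nonhyperbolic measures for $C^1$-diffeomorphisms}, Funct. Anal. Appl. \textbf{41} (2007).

\bibitem{Loc} R. \L ochowski, \emph{On truncated variation of Brownian motion with drift}, Bull. Pol. Acad. Sci. Math. \textbf{56} (2008).

\bibitem{New} S. Newhouse, \emph{The abundance of wild hyperbolic sets and non-smooth stable sets for diffeomorphisms}, Publ. Math. IH\'ES \textbf{50} (1979).

\bibitem{PY} J. Palis and J.-C. Yoccoz, \emph{Non-uniformly hyperbolic horseshoes arising from bifurcations of Poincar\'e heteroclinic cycles}, Publ. Math. IH\'ES \textbf{110} (2009).

\bibitem{Rue} D. Ruelle, \emph{Thermodynamic formalism}, Addison-Wesley, 1978.

\bibitem{Vel} R. Velozo Ruiz, \emph{Characterization of uniform hyperbolicity for fibre-bunched cocycles}, Dyn. Syst. \textbf{35} (2020).

\bibitem{Weg} F. Wegner, \emph{Bounds on the density of states in disordered systems}, Z. Phys. B \textbf{44} (1981).

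\bibitem{You} L.-S. Young, \emph{Lyapunov exponents for some quasi-periodic cocycles}, Ergodic Theory Dynam. Systems \textbf{17} (1997).

\end{thebibliography}

\end{document}
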